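\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{url, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{An iterated RBG construction of rational surgery homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Qin's correspondence between RBG links and surgery homeomorphisms to all rational slopes, and give a constructive converse. If both slopes have denominator at least $36$, every homeomorphism between two knot surgeries is obtained from an elementary one by iterating the RBG construction. The number of iterations needed is at most linear in the simplicial volume, and is unbounded for each such slope. The constructive converse fails if one of the slopes is allowed to be an integer.
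\end{abstract}

\maketitle

\section{Introduction}

In \cite{Qin}, Qin extended the RBG links of Manolescu and Piccirillo \cite{MP} from the slope $0$ to all integral slopes. Her main theorem says that an $|n|$-RBG link yields a homeomorphism between $\pm n$-surgeries on two knots, and that every such homeomorphism arises in this way. The link in the converse is written down from the homeomorphism, so the theorem does not say how to find the links. In practice one uses explicit families. Examples are the special and peculiar links of \cite{Qin}, and the rationally framed links with which Hayden, Piccirillo and Wakelin \cite{HPW} found two distinct knots sharing any given rational surgery.

In this paper we allow all rational slopes, and we show that for large denominators all surgery homeomorphisms are generated by one explicit procedure. Manifolds are oriented and homeomorphisms preserve orientation. A \emph{surgery homeomorphism} is a homeomorphism $\phi:S^3_\alpha(K)\to S^3_\beta(J)$, where $K,J$ are knots and $\alpha,\beta\in\mathbb{Q}$. We consider it up to isotopy, and up to identifying knots by homeomorphisms of $S^3$. Denominators are taken to be positive.

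\begin{definition}[cf. \cite{MP,Qin,HPW}]
An \emph{RBG link} is a rationally framed link $L=\{(R,r),(B,b),(G,g)\}$ in $S^3$, equipped with identifications $S^3_{r,g}(R,G)\cong S^3$ and $S^3_{r,b}(R,B)\cong S^3$.
\end{definition}

Such a link determines two surgery homeomorphisms. The usual one, $\phi_L$, compares the descriptions of $S^3_{r,b,g}(R,B,G)$ as surgery on the images $K_B$ and $K_G$ of $B$ and $G$. The manifold $S^3_r(R)$ also has two descriptions as surgery on a knot, since both $B$ and $G$ can be surgered in it to give $S^3$. We call the homeomorphism $\theta_L$ comparing them the \emph{base} of $L$. For example, the base of a special RBG link is the identity of $S^3_r(R)$.

Links with a prescribed base $\theta:S^3_\rho(C)\to S^3_r(R)$ are easy to draw. Use $(R,r)$ as the red component. Push the core of its surgery solid torus into $S^3\setminus R$ to get $G$, and do the same with the $\theta$-image of the core for $C$ to get $B$. Frame $B$ and $G$ by the slopes that undo the two surgeries. Finally, change crossings between $B$ and $G$ in any way. The resulting $\phi_L$ can then serve as the next base.

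\begin{definition}
An \emph{RBG tower} of length $h\ge0$ is a sequence of surgery homeomorphisms $\phi_0,\dots,\phi_h$, together with RBG links $L_1,\dots,L_h$, such that $\theta_{L_i}=\phi_{i-1}$ and $\phi_{L_i}=\phi_i$. Its \emph{bottom} is $\phi_0$ and its \emph{top} is $\phi_h$.
\end{definition}

Our towers will start from classical examples. Let $K$ be the $(c,d)$-cable of a possibly trivial knot $K_0$, with winding number $c\ge2$, and suppose that $|p-cdq|=1$. Then $p/q$-surgery on $K$ turns a tubular neighborhood $\nu(K_0)$ into another solid torus \cite{Gordon}. This gives the \emph{cabling homeomorphism} $S^3_{p/q}(K)\to S^3_{p/qc^2}(K_0)$, and we call $(K,p/q)$ a \emph{cable} of $(K_0,p/qc^2)$.

\begin{definition}
A surgery homeomorphism is \emph{elementary} if it has the form $\chi_2^{-1}\circ e\circ\chi_1$, where each $\chi_i$ is a composition of zero or more cabling homeomorphisms, and $e$ is an identity map or a homeomorphism between two surgeries on the unknot.
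\end{definition}

The \emph{outermost piece} of a nontrivial knot is the JSJ piece of its exterior that contains the boundary. We call a slope for the knot \emph{short} if this piece is Seifert fibered and the slope is an integer, or if this piece is hyperbolic and the slope has normalized length less than $\sqrt{124}$. Cables of short slopes are also called short. We write $\vol$ for the simplicial volume, normalized to agree with hyperbolic volume.

\begin{theorem}\label{thm:main}
Let $\phi:S^3_\alpha(K)\to S^3_\beta(J)$ be a surgery homeomorphism, with $\alpha,\beta\in\mathbb{Q}$.
\begin{enumerate}[(a)]
\item We have $\phi=\phi_L$ for an RBG link $L$ in which $b,g$ have the same denominators as $\alpha,\beta$.
\item The map $\phi$ is the top of an RBG tower of length at most $4\vol(S^3_\alpha(K))+1$, whose bottom is elementary or has a short slope.
\item If $\alpha$ and $\beta$ have denominators at least $36$, then the bottom of this tower is elementary.
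\end{enumerate}
\end{theorem}

For integral slopes, part (a) is the converse in Qin's theorem, and its extension to $\mathbb{Q}$ is routine. The substance lies in (b) and (c). Part (c) places no condition on the knots or on the numerator, so it describes all pairs of knots that share a surgery with large denominators. It also has the following consequence for links.

\begin{corollary}\label{cor:slides}
Suppose that surgery on a two-component link in $S^3$ gives $S^3$, and that both framings have denominator at least $36$. Then rational handle slides turn the link into one obtained, by zero or more cablings, from the Hopf link or from the union of a knot $C$ and a curve on $\partial\nu(C)$.
\end{corollary}

For integral framings, Kirby and Thompson \cite{KT} proved a result of this kind under the assumption that one component is unknotted.

The proof of Theorem \ref{thm:main} starts from an observation used by Lackenby \cite{Lac19}, Sorya \cite{Sorya} and Wakelin \cite{Wakelin} to find characterizing slopes (see also \cite{SW}). Apart from cabling, the core of a surgery with large denominator on a nontrivial knot is an exceptional fiber or a short geodesic. In those papers the bound on the denominator generally depends on the knot, and forces the two cores to agree. With a uniform bound they need not agree. We show that when they are distinct geodesics in the same piece, undoing both surgeries at once lowers the volume by a definite amount.

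\subsection{Heights}
The \emph{height} $h(\phi)$ is the least length of an RBG tower with elementary bottom and top $\phi$. It is $\infty$ if there is no such tower. For hyperbolic knots there is only one way to descend, and no fixed number of steps is enough in general.

\begin{theorem}\label{thm:height}
Let $\alpha$ and $\beta$ have denominators at least $36$.
\begin{enumerate}[(a)]
\item Let $K,J$ be hyperbolic, let $\phi:S^3_\alpha(K)\to S^3_\beta(J)$ not be an identity map, and let $\phi_L=\phi$. If the cores of the blue and green surgeries form a link isotopic to a geodesic link, then $h(\theta_L)=h(\phi)-1$. Otherwise $h(\theta_L)=h(\phi)+1$.
\item For every $j\ge0$, there is a surgery homeomorphism $S^3_\alpha(K)\to S^3_\alpha(J)$ of height $2j$.
\end{enumerate}
\end{theorem}

\subsection{Integral slopes}
One would like to remove the hypothesis from Theorem \ref{thm:main}(c). For $n$-surgeries, one might even hope that the $n$-special links of \cite{Qin} give everything. Both statements are false.

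\begin{theorem}\label{thm:integral}
\begin{enumerate}[(a)]
\item Let $J$ be the $(-2,3,7)$-pretzel knot, and let $q>0$ satisfy $q\equiv7\pmod{36}$. For one choice of sign, there is a surgery homeomorphism $S^3_{\pm18/q}(U)\to S^3_{18}(J)$ of infinite height.
\item There is a homeomorphism between $55$-surgeries on two knots that does not come from a $55$-special RBG link.
\end{enumerate}
\end{theorem}

Thus both denominators have to be restricted in Theorem \ref{thm:main}(c). We do not claim that $36$ is optimal. We leave open whether the height is always finite when the smaller denominator lies between $2$ and $35$, or when both slopes are integers.

\medskip
{\bf Organization of the paper.} In Section \ref{sec:dual}, we translate RBG links into the language of dual knots. Section \ref{sec:volume} contains the volume estimates. We build the towers in Section \ref{sec:towers} and compute heights in Section \ref{sec:heights}. Section \ref{sec:integral} treats the two integral examples.

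\section{Rational surgery homeomorphisms}\label{sec:dual}

A \emph{dual knot} in a closed $3$-manifold $Y$ is a knot $k$, together with a slope $l$ different from its meridian $m$, such that $l$-surgery on $k$ gives $S^3$. The exterior of $k$ is then the exterior of a knot $K\subset S^3$ with meridian $l$, and $m$ is a slope $\alpha$ for $K$ whose denominator is the distance $\Delta(m,l)$. The isotopy class of $(k,l)$ determines a homeomorphism $S^3_\alpha(K)\to Y$, up to isotopy and homeomorphisms of $S^3$.

Surgery homeomorphisms therefore correspond bijectively to homeomorphism classes of \emph{triples} $(Y;k_1,k_2)$, where each $k_i$ is an isotopy class of dual knots, with slopes $m_i$ and $l_i$. We apply the terms elementary, short and height to triples and dual knots through this correspondence.

\begin{definition}
A \emph{position} of $(Y;k_1,k_2)$ is a choice of disjoint representatives of $k_1$ and $k_2$. Let $E$ be the exterior of this link, so that its Dehn fillings satisfy
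$$E(m_1,m_2)=Y,\qquad E(l_1,m_2)\cong S^3\cong E(m_1,l_2).$$
The \emph{derived triple} is $(M;k_1',k_2')$, where $M=E(l_1,l_2)$ and $k_i'$ is the $i$-th core, equipped with the slope $m_i$.
\end{definition}

The derived triple comes with a position, and deriving again returns the original triple. Both triples have the same denominators $\Delta(m_i,l_i)$.

\begin{proposition}\label{prop:RBG}
A triple $\sigma$ is derived from a position of a triple $\tau$ if and only if there is an RBG link $L$ with $\phi_L=\tau$ and $\theta_L=\sigma$. In this case $b,g$ have the same denominators as $\tau$.
\end{proposition}

\begin{proof}
Given $L$, the link $B\cup G$ is a position of the triple $\theta_L=(S^3_r(R);B,G)$. Its derived triple consists of $S^3_{r,b,g}(R,B,G)$ with the blue and green cores. These are dual to $K_B$ and $K_G$, so this triple is $\phi_L$.

Conversely, let $\sigma=(M;k_1',k_2')$ be derived from $\tau$. Since $M$ contains a dual knot, we can write $M=S^3_r(R)$ for a knot $R$. Isotope the link $k_1'\cup k_2'$ off the surgery solid torus, and call the result $B\cup G\subset S^3\setminus R$. The slopes $m_1,m_2$ become framings $b,g$ with denominators $\Delta(m_i,l_i)$. Both $S^3_{r,b}(R,B)$ and $S^3_{r,g}(R,G)$ are $S^3$, so this is the required link.
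\end{proof}

Every triple has a position, so Theorem \ref{thm:main}(a) follows. Moreover, an RBG tower amounts to a sequence of triples, each derived from the next.

\begin{lemma}\label{lem:isotopic}
If $k_1$ and $k_2$ are isotopic as knots without slopes, then $(Y;k_1,k_2)$ is elementary.
\end{lemma}

\begin{proof}
If their exterior is a solid torus, both are dual to the unknot. Otherwise it has only one $S^3$ filling \cite{GL}, so the slopes agree and the triple is an identity map.
\end{proof}

\begin{lemma}\label{lem:cable}
Suppose that $\tau$ is the top of a tower with bottom $\sigma$. A triple obtained from $\tau$ by cabling is the top of a tower of the same length, whose bottom is obtained from $\sigma$ by cabling.
\end{lemma}

\begin{proof}
A cable $(k,l)$ of a dual knot $(k^0,l^0)$ is a knot in $\nu(k^0)$ with the following property. The manifold $Z=\nu(k^0)\setminus\nu(k)$ is a cable space, and $Z(m)$ and $Z(l)$ are solid tori with meridians $m^0$ and $l^0$. This description is symmetric in $m$ and $l$, and is carried along by isotopies of $k^0$. So we can attach $Z$ to the appropriate boundary torus of every link exterior in the tower.
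\end{proof}

\section{Volume estimates}\label{sec:volume}

We call a compact $3$-manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The \emph{area} $A$ of a cusp neighborhood is the area of its boundary torus. A slope $s$ on this torus has length $\len(s)$ and normalized length $\widehat\ell(s)=\len(s)/\sqrt A$. Two slopes satisfy
\begin{equation}\label{eq:area}
\len(s)\len(s')\ge\Delta(s,s')\,A.
\end{equation}
We use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a hyperbolic $3$-manifold.
\begin{enumerate}[(i)]
\item \textup{(The $6$-theorem \cite{Agol,Lac00}, with geometrization.)} Filling some cusps along slopes of length greater than $6$, measured on disjoint embedded cusp neighborhoods, gives a hyperbolic manifold.
\item \textup{(\cite[Theorem 1.2]{GHMTY}.)} Each cusp has an embedded open neighborhood of area $2\sqrt3$.
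\item \textup{(\cite{HK}, \cite[Theorem 5.17 and Corollary 6.13]{FPS}.)} Fill some cusps along slopes $s_i$, and define $\Lambda>0$ by $\Lambda^{-2}=\sum\widehat\ell(s_i)^{-2}$. If $\Lambda\ge7.823$, the result is hyperbolic, and the union of the cores is isotopic to a geodesic link of length less than $2\pi/(\Lambda^2-28.78)$.
\item \textup{(\cite{Meyerhoff}.)} A primitive closed geodesic of length $\ell\le0.107$ has an embedded open tube of radius $\rho$, where $\cosh2\rho=\sqrt{1-2\xi}/\xi$ and $\xi=\cosh\big((4\pi\ell/\sqrt3)^{1/2}\big)-1$. The tubes about distinct such geodesics are disjoint.
\item \textup{(\cite{Kojima}.)} The exterior of a geodesic link in $X$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cusps}
Two distinct cusps have disjoint embedded open neighborhoods of areas $(\sqrt3/2,2\sqrt3)$, and also ones of areas $(\sqrt3,\sqrt3)$.
\end{lemma}

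\begin{proof}
Give the second cusp area $2\sqrt3$, and expand the first until it touches itself or the second. Lift the first to the horoball $\{z>1\}$ in upper half space. It is tangent to a horoball of diameter $1$ whose parabolic translates are disjoint, so its area is at least $\sqrt3/2$. This gives the first pair. Now expand the first neighborhood and shrink the second by the same distance, until both areas are $\sqrt3$. They stay disjoint, and they are embedded by Theorem \ref{thm:known}(ii).
\end{proof}

Simplicial volume is subadditive under gluing along tori. It is additive if the tori are incompressible, and also when a manifold is doubled along its torus boundary (see \cite{BBFIPP}). We write $\Vol$ for Riemannian volume. By Perelman's work, a closed Riemannian $3$-manifold $D$ of scalar curvature at least $-6$ satisfies $\vol(D)\le\Vol(D)$; see \cite[Theorem 3.1]{AST} and \cite[Section 93]{KL}. The next two lemmas follow the method of Agol, Storm and Thurston, and the drilling estimate is a variant of the Agol--Dunfield estimate in \cite{AST}.

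\begin{lemma}\label{lem:glue}
Let $Z$ be a compact $3$-manifold whose interior is glued isometrically, along flat tori, from finitely many pieces $Z_j$ of constant curvature $-\kappa_j^2$. Assume that all ends are cusps. Assume also that near each gluing torus $\{t=0\}$ the metric has the local form
$$dt^2+e^{2u(t)}dx^2+e^{2v(t)}dy^2,$$
where $u,v$ are continuous and piecewise smooth, and $(u+v)'$ does not jump upward at $t=0$. Then $\vol(Z)\le\sum_j\kappa_j^3\Vol(Z_j)$.
\end{lemma}

\begin{proof}
Let $(D,g)$ be a closed Riemannian $3$-manifold with scalar curvature $S$, and put $S_-=\max(-S,0)$. We first show that
\begin{equation}\label{eq:yamabe}
\vol(D)\le\int_D(S_-/6)^{3/2}.
\end{equation}
By the solution of the Yamabe problem, some metric $f^4g$ has constant scalar curvature. If the constant is nonnegative, rescaling shows that $\vol(D)=0$. Otherwise we scale it to be $-6$, so that $-8\nabla^2 f+Sf=-6f^5$. Multiplying by $f$ and integrating gives
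$$6\int f^6\le\int S_-f^2\le\Big(\int S_-^{3/2}\Big)^{2/3}\Big(\int f^6\Big)^{1/3}.$$
Since $\vol(D)\le\int f^6$, this proves \eqref{eq:yamabe}.

A metric of the form in the statement has $S=-2\big((u+v)''+u'^2+u'v'+v'^2\big)$. Write $u=a|t|+u_1$ and $v=a'|t|+v_1$ with $u_1,v_1$ of class $C^{1,1}$. By hypothesis $a+a'\le0$. On $(-\delta,\delta)$, replace $|t|$ by a smooth convex function, and smooth $u_1,v_1$ keeping two derivatives bounded. Then $S_-$ is bounded independently of $\delta$, so the contribution of this region to the integral tends to $0$ with $\delta$.

Next, truncate each end. On a boundary collar of width $1$, modify the functions $u,v$ of the cusp so that they are constant near the boundary. The curvature of the collar does not depend on the depth of the truncation, and its volume tends to $0$ as the depth grows. Apply \eqref{eq:yamabe} to the double of $Z$ and pass to the limit.
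\end{proof}

\begin{lemma}\label{lem:volume}
\begin{enumerate}[(a)]
\item Two distinct primitive closed geodesics of length less than $0.066$ in a hyperbolic manifold $N$ form a link. Its exterior $X$ is hyperbolic, and $\vol(X)<\vol(N)+0.25$.
\item Let $X$ be hyperbolic, and let $s_1,s_2$ be slopes on disjoint embedded cusp neighborhoods of area $\sqrt3$. If $j$ of them have length at most $6$, then $\vol(X(s_1,s_2))\le\vol(X)-0.267\,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hyperbolic tube of radius $\rho$ and core length $\ell$ has boundary area $A=\pi\ell\sinh2\rho$, meridian length $2\pi\sinh\rho$ and volume $\frac A2\tanh\rho$. If $t$ increases outward, then $(u+v)'=2\coth2\rho$ at its boundary. A cusp of curvature $-\kappa^2$ and area $A$ has volume $A/2\kappa$, and $(u+v)'=2\kappa$ in the outward direction.

(a) For $\ell<0.066$ we have $(4\pi\ell/\sqrt3)^{1/2}<\log2$, so $\xi<1/4$ in Theorem \ref{thm:known}(iv). Hence the geodesics have disjoint embedded tubes of radius $\rho$ with $\cosh2\rho=2\sqrt2$. Their exterior is hyperbolic by Theorem \ref{thm:known}(v). Replace each tube by a cusp with the same boundary torus and with $\kappa=\coth2\rho$. Then $(u+v)'$ has no jump. Each replacement raises the sum in Lemma \ref{lem:glue} by
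$$\frac A2\big(\coth^22\rho-\tanh\rho\big)=\frac{\pi\ell}2\Big(\frac8{\sqrt7}-2\sqrt2+1\Big)<0.125.$$

(b) Replace the $i$-th cusp neighborhood by the tube with the same boundary torus and with meridian $s_i$, so that $2\pi\sinh\rho=\len(s_i)$. Leaving the tube, $(u+v)'$ jumps down from $2\coth2\rho$ to $2$. The replacement lowers the Riemannian volume by $\frac{\sqrt3}2(1-\tanh\rho)>0$. If $\len(s_i)\le6$, this is at least
$$\frac{\sqrt3}2\Big(1-\frac6{\sqrt{36+4\pi^2}}\Big)>0.2679.$$
Now apply Lemma \ref{lem:glue}. If the cusp neighborhoods have tangencies, we first shrink them slightly.
\end{proof}

\section{RBG towers}\label{sec:towers}

Since $S^3$ is not hyperbolic and contains no incompressible torus, we have the following fact.
\begin{itemize}
\item[($*$)] A submanifold of $S^3$ bounded by zero or more tori is not hyperbolic if its boundary is incompressible in its complement.
\end{itemize}

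\subsection{Locating a dual knot}
Let $k\subset Y$ be dual to $(K,p/q)$. If $K$ is nontrivial, let $P$ be its outermost piece. Then $P$ is hyperbolic, a torus knot exterior, a cable space or a composing space \cite{Budney}. In the second and third cases $K$ is a $(c,d)$-cable, and the fiber has slope $cd$. In the last case the fiber is the meridian of $K$, and $P$ has no exceptional fibers. We say that $k$ has
\begin{itemize}
\item \emph{type U} if $K$ is the unknot;
\item \emph{type S} if $P$ is Seifert fibered, $q\ge2$, and $m$ has distance at least $2$ from the fiber;
\item \emph{type H} if $P$ is hyperbolic and $\widehat\ell(m)^2\ge124$.
\end{itemize}
The following lemma is essentially contained in \cite{Lac19,Sorya,Wakelin}.

\begin{lemma}\label{lem:types}
\begin{enumerate}[(a)]
\item A dual knot with denominator at least $36$ is not short.
\item A dual knot that is not short is obtained by zero or more cablings from one of type U, S or H.
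\item Let $k$ have type S or H. Then $Y$ is irreducible, $\pi_1(Y)$ is not cyclic, and the JSJ tori of $Y$ are those of the exterior of $k$. In the piece $P(m)$, the knot $k$ is an exceptional fiber (type S), or is isotopic to a simple geodesic of length less than $0.066$ (type H).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Undoing a cabling increases the denominator, so it is enough to consider hyperbolic $P$. Use the cusp neighborhood of area $2\sqrt3$. By ($*$) and the $6$-theorem, $\len(l)\le6$. Then \eqref{eq:area} gives
\begin{equation}\label{eq:long}
\widehat\ell(m)^2\ge\frac{2\sqrt3\,q^2}{36}\ge72\sqrt3>124.
\end{equation}

(b) If $k$ is not short and has none of the three types, then $P$ is Seifert fibered, $q\ge2$, and $m$ has distance at most $1$ from the fiber. So $K$ is a nontrivial $(c,d)$-cable with $|p-cdq|=1$. Undoing this cabling lowers the genus and gives a slope that is not short. We conclude by induction.

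(c) In type H, Theorem \ref{thm:known}(iii) shows that $P(m)$ is hyperbolic, with core of length less than $2\pi/(124-28.78)<0.066$. The other assertions follow.

In type S, the fibration extends over $P(m)$ with $k$ as an exceptional fiber. The base is a sphere with three cone points, a disk with two cone points, or a planar surface with one cone point and at least two boundary components. In the first case $Y=P(m)$ is irreducible, and its group surjects onto a triangle group. In the other cases $P(m)$ is irreducible, has incompressible boundary, and is not $T^2\times I$.

It remains to check that no fibration of $P(m)$ matches that of an adjacent piece. The extended fibration does not, because $P$ was a JSJ piece. There is a second fibration only if $P(m)$ is the twisted $I$-bundle over the Klein bottle. In that case $c=2$, and the second fiber is the rational longitude of $P(m)$, which has slope $p/4q$ on the companion knot. This is neither integral nor meridional, so it is not the fiber of the outermost piece of the companion.
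\end{proof}

In particular, a triple $(Y;k_1,k_2)$ with $\pi_1(Y)$ cyclic is elementary or has a short slope.

\subsection{The descent}

\begin{proposition}\label{prop:descent}
Let $\tau=(Y;k_1,k_2)$, where each $k_i$ has type U, S or H. Then one of the following holds.
\begin{enumerate}[(1)]
\item The triple $\tau$ is elementary.
\item Some derived triple of $\tau$ is elementary or has a short slope.
\item Some derived triple $(M;k_1',k_2')$ of $\tau$ satisfies $\vol(M)<\vol(Y)-1/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
If one knot has type U, then $\pi_1(Y)$ is cyclic. So both have type U, and (1) holds. Otherwise, fix a JSJ decomposition of $Y$. By Lemma \ref{lem:types}(c), its tori are separating, and each $k_i$ can be isotoped into a piece $N_i$ as described there.

\emph{Case 1: $N_1\ne N_2$.} This is the situation of Brakes's examples \cite{Brakes}. A JSJ torus splits $Y$ as $A_1\cup A_2$ with $k_i\subset A_i$. Let $A_i'$ be the result of $l_i$-surgery on $k_i$ in $A_i$. Then $A_1'\cup A_2=S^3$ and $A_2$ has incompressible boundary, so $A_1'$ is a solid torus. The same holds for $A_2'$. Hence $M=A_1'\cup A_2'$ has cyclic fundamental group, and (2) holds.

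\emph{Case 2: $N_1=N_2=N$ is Seifert fibered.} Each $k_i$ is an exceptional fiber of a fibration of $N$ with orientable base. We claim that these two fibrations are isotopic. If $\partial N\ne\emptyset$, this is the uniqueness theorem \cite[Chapter VI]{Jaco}, since only one of the two fibrations of the twisted $I$-bundle has orientable base.

If $N$ is closed, each base is a sphere with three cone points, and the Euler number is nonzero because $H_1(N)$ is finite. When $\pi_1(N)$ is infinite, the identity is homotopic to a homeomorphism matching the fibrations \cite[Theorem 3.9]{Scott83}, and homotopic homeomorphisms are isotopic \cite{Scott85,BO}. When $\pi_1(N)$ is finite, each fibration is given by an isometric circle action for some spherical metric. Any two spherical metrics on $N$ are isometric, and the isometry can be taken isotopic to the identity by \cite{McC}. Since $N$ is not a lens space, its isometry group contains no $2$-torus. So any two circle subgroups are conjugate within the identity component. This proves the claim.

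Thus $k_1$ and $k_2$ are exceptional fibers of one fibration. If they are equal, (1) holds by Lemma \ref{lem:isotopic}. If not, neither outermost piece is a composing space, so each $l_i$ meets the fiber once. The fibration then extends over both surgeries, with $k_1'$ and $k_2'$ as regular fibers. These are isotopic, so (2) holds by Lemma \ref{lem:isotopic}.

\emph{Case 3: $N_1=N_2=N$ is hyperbolic.} The hyperbolic metric on $N$ is unique up to isotopy, by Mostow--Prasad rigidity and \cite{Wald,GMT}. So we may take both knots to be geodesics of length less than $0.066$ in one metric. If they are equal, (1) holds. Otherwise, by Lemma \ref{lem:volume}(a), they are disjoint, their exterior $X\subset N$ is hyperbolic, and
\begin{equation}\label{eq:drill}
\vol(X)<\vol(N)+0.25.
\end{equation}

We use this position, and give the two new cusps area $\sqrt3$ by Lemma \ref{lem:cusps}. Since $N=X(m_1,m_2)$, Lemma \ref{lem:volume}(b) and \eqref{eq:drill} show that $m_1$ and $m_2$ are both longer than $6$. By ($*$), neither $X(l_1,m_2)$ nor $X(m_1,l_2)$ is hyperbolic. The $6$-theorem therefore forces both $l_1$ and $l_2$ to have length at most $6$. Applying Lemma \ref{lem:volume}(b) again,
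$$\vol(X(l_1,l_2))\le\vol(X)-0.534<\vol(N)-1/4.$$
The manifold $M$ is obtained from $Y$ by replacing $N$ with $X(l_1,l_2)$. Additivity for $Y$ and subadditivity for $M$ give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Let $\tau=(Y;k_1,k_2)$ correspond to $\phi$. We prove (b) by induction on $\lfloor4\vol(Y)\rfloor$. If a slope is short, take the tower of length $0$. Being elementary and having a short slope are both preserved by cabling. So by Lemmas \ref{lem:cable} and \ref{lem:types}(b), we may assume that each $k_i$ has type U, S or H.

Alternatives (1) and (2) of Proposition \ref{prop:descent} give towers of length $0$ and $1$. In alternative (3), the inductive hypothesis applies to the derived triple. It gives a tower for $\tau$ of length at most $4\vol(M)+2<4\vol(Y)+1$.

All triples in a tower have the same denominators, so (c) follows from Lemma \ref{lem:types}(a).
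\end{proof}

\begin{remark}
Case 3 makes no use of denominators, so it also applies in the setting of \cite{Qin}. Let $K,J$ be hyperbolic knots for which the integer $n$ has normalized length at least $\sqrt{124}$. Then every homeomorphism $S^3_n(K)\to S^3_n(J)$, other than an identity map, comes from an $|n|$-RBG link with $\vol(S^3_r(R))<\vol(S^3_n(K))-1/4$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:slides}]
Let $E$ be the exterior of the link. Denote the meridians by $l_1,m_2$ and the framings by $m_1,l_2$. This defines a position of a triple in $Y=E(m_1,m_2)$, with derived triple in $M=E(l_1,l_2)$. Changing the position in $Y$ is an isotopy of the second component in the surgery on the first, that is, a sequence of rational handle slides. Changing the position in $M$ is the same operation with the components exchanged.

By Theorem \ref{thm:main}(c), such changes lead to any chosen position of some elementary triple. The Heegaard torus of a lens space is unique up to isotopy \cite{Bonahon}. So, before cabling, the two knots of an elementary triple can be taken to be parallel, or to be the two cores of a genus one Heegaard splitting. These positions give the links in the statement.
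\end{proof}

\section{Heights}\label{sec:heights}

In this section all denominators are at least $36$. In particular, all the closed manifolds in our triples are rational homology spheres. A triple is \emph{geodesic} if both knots have type H and are isotopic to distinct geodesics in the same piece. The union of these geodesics is its \emph{geodesic position}, and we denote the triple derived from it by $\tau^\downarrow$. A geodesic triple is not elementary, since its knots are not isotopic, are not cables, and do not have type U.

For the exterior $E$ of a position, a \emph{spanning annulus} is a properly embedded annulus with one essential boundary curve on each component of $\partial E$.

\begin{proposition}\label{prop:dichotomy}
Let $k_1,k_2\subset Y$ have type H and be isotopic into the same piece $N$ as in Lemma \ref{lem:types}(c). Consider a position whose exterior $E$ has no spanning annulus. Then either this position or the derived position is the geodesic position of a geodesic triple.
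\end{proposition}

\begin{proof}
Both knots are homotopically nontrivial and $Y$ is irreducible, so $E$ is irreducible. We first show that no essential torus $T\subset E$ separates $k_1$ from $k_2$.

Suppose that such a $T$ is incompressible in $Y$. After an ambient isotopy, $T$ misses $N$. One of the knots then lies outside $N$, although it is homotopic to a closed geodesic in $N$. That geodesic would be homotopic into $\partial N$, which is impossible.

So $T$ is compressible in $Y$. It does not lie in a ball, since neither knot does. Hence it bounds a solid torus $V$, containing $k_1$ say. If $T$ also compressed outside $V$, then $V$ would lie in a punctured manifold of Heegaard genus at most one. This would be a ball, because $Y$ is irreducible with noncyclic group, and it would contain $k_1$. Therefore $T$ is essential in the exterior of $k_1$. The outermost piece of this exterior is hyperbolic, so $T$ can be isotoped into $Y\setminus N$. But then $T$ is incompressible in $Y$, a contradiction.

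Thus both components of $\partial E$ lie in one JSJ piece $X$ of $E$. It is hyperbolic, as a Seifert piece would contain a spanning annulus. Give the two cusps area $\sqrt3$. By ($*$) and the $6$-theorem, each of the pairs $(l_1,m_2)$ and $(m_1,l_2)$ contains a slope of length at most $6$. By \eqref{eq:area}, $\len(m_i)\len(l_i)\ge36\sqrt3$. It follows that either both $l_i$ or both $m_i$ have length at most $6$. The rest of the argument is symmetric in $l$ and $m$, so we assume the former. Then $\len(m_i)\ge6\sqrt3$.

Change the areas to $(\sqrt3/2,2\sqrt3)$. Now $\len(m_1)\ge3\sqrt6>6$, so $l_2$ has length at most $6$ on the cusp of area $2\sqrt3$. As in \eqref{eq:long}, this gives $\widehat\ell(m_2)^2\ge72\sqrt3$. The same holds for $m_1$. Since $36\sqrt3>7.823^2$, Theorem \ref{thm:known}(iii) shows that $X(m_1,m_2)$ is hyperbolic, and that the two cores form a geodesic link in it.

The components of $E\setminus X$ are irreducible with incompressible boundary, so $X(m_1,m_2)$ is a JSJ piece. Filling only one $m_i$ also gives a hyperbolic manifold, which is the outermost piece for the other knot. So both knots have type H by \eqref{eq:long}.
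\end{proof}

\begin{proposition}\label{prop:height}
Let $\tau$ be a geodesic triple. Then $h(\tau^\downarrow)=h(\tau)-1$. If $\sigma$ is derived from a position of $\tau$ that is not isotopic to the geodesic one, then $\sigma$ is geodesic, $\sigma^\downarrow=\tau$, and $h(\sigma)=h(\tau)+1$.
\end{proposition}

\begin{proof}
A spanning annulus for a position of $\tau$ would give a homotopy in $Y$ between powers of $k_1$ and $k_2$. Since these are distinct geodesics in a JSJ piece, both exponents would vanish. The annulus would then cap off to a sphere meeting $k_1$ once, which is impossible in a rational homology sphere. So Proposition \ref{prop:dichotomy} applies, and shows that $\sigma$ is geodesic with $\sigma^\downarrow=\tau$.

Let $\tau=\tau_0,\tau_1,\dots,\tau_h$ be a shortest sequence of derived triples ending at an elementary one. It exists by Theorem \ref{thm:main}(c), and $h\ge1$. Suppose that $\tau_1\ne\tau^\downarrow$. Then $\tau_1$ is geodesic and $\tau_1^\downarrow=\tau_0$. A shortest sequence has no repetitions, so by induction every $\tau_i$ with $i\ge1$ is geodesic, with $\tau_i^\downarrow=\tau_{i-1}$. This is impossible for $i=h$. Hence $h(\tau^\downarrow)=h(\tau)-1$. Applying this equality to $\sigma$ gives the last assertion.
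\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
(a) Both dual knots have type H, and $Y$ is hyperbolic. The two geodesics are distinct, since otherwise $\phi$ would be an identity map by \cite{GL}. So the triple is geodesic, and Proposition \ref{prop:height} applies.

(b) We first describe a modification of positions. Suppose that $k_1$ has type H and that $k_2$ lies in the outermost piece $P$ of its exterior. Let $k_2$ represent $\gamma\in\pi_1(P)\subset PSL_2(\mathbb{C})$, and let $\mu$ be the parabolic element given by $m_1$, normalized to fix $\infty$. Choose $a\in\pi_1(P)$ with $a(\infty)\notin\{\infty,\gamma^{-1}(\infty)\}$. By crossing changes with $k_1$, we can move $k_2$ to a knot in $P$ representing
$$\gamma_n=\gamma\,a\mu^na^{-1}\mu^{-n}.$$
The trace of $\gamma_n$ is a polynomial in $n$ of degree at most two. Its quadratic coefficient is a nonzero multiple of the product of the lower left entries of $a$ and $\gamma a$, so it does not vanish. Hence, for large $n$, the element $\gamma_n$ is loxodromic with arbitrarily large translation length.

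This modification preserves the linking number of the two knots. So it preserves the kernel of $H_1(\partial E;\mathbb{Q})\to H_1(E;\mathbb{Q})$, and with it the two rational surgery coefficients of the derived triple.

Let $\tau_0$ be the identity of $\alpha$-surgery on a hyperbolic knot. Modify the position in which $k_1$ and $k_2$ are parallel. The result has no spanning annulus, since no power of $\gamma_n$ is parabolic. The triple $\tau_0$ is not geodesic. So by Proposition \ref{prop:dichotomy}, the derived triple $\tau_1$ is geodesic, and $\tau_1^\downarrow=\tau_0$.

Given a geodesic triple $\tau_i$, modify its geodesic position and let $\tau_{i+1}$ be the derived triple. For large $n$ the new position is not isotopic to the old one. Indeed, a homeomorphism of the exterior of $k_1$ preserves $P$ up to isotopy, and so preserves translation lengths in $P$ by rigidity. By Proposition \ref{prop:height}, $\tau_{i+1}$ is geodesic with $\tau_{i+1}^\downarrow=\tau_i$, and $h(\tau_i)=i$ for all $i$. Finally, $\tau_{i+1}$ has the same surgery coefficients as $\tau_i^\downarrow=\tau_{i-1}$. So both coefficients of $\tau_{2j}$ equal $\alpha$.
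\end{proof}

\section{Integral slopes}\label{sec:integral}

\begin{proof}[Proof of Theorem \ref{thm:integral}(a)]
Up to orientation, $S^3_{18}(J)$ is the lens space $L(18,5)\cong L(18,7)$ \cite{FS}. So a homeomorphism as in the statement exists. Let $\tau$ be its triple. Every triple in a tower with top $\tau$ has denominators $(q,1)$.

Consider a position of a triple with these denominators. Put $x=|H_1(Y)|$ and $y=|H_1(M)|$, and let $w\ge0$ be the absolute linking number of the two cores in $E(l_1,m_2)=S^3$. This link has framings $\pm x/q$ and $\pm y$, and its surgery is $S^3$. Therefore
\begin{equation}\label{eq:det}
xy=qw^2\pm1.
\end{equation}
Since $q\ge7$, this equation determines $w$ from $x$ and $y$, so the linking number in $E(m_1,l_2)$ is also $\pm w$. The class of $k_2$ in $H_1(Y)$ determines $\pm w$ modulo $x$, and crossing changes between the two knots realize every representative.

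Accordingly, an \emph{$x$-move} replaces a solution $(x,y,w)$ of \eqref{eq:det} by a solution $(x,y',w')$ with $w'\equiv\pm w\pmod x$. We define \emph{$y$-moves} in the same way. For $\tau$ we can choose $w\le9$, and then $7w^2\equiv\pm1\pmod{18}$ forces
$$(x,y,w)=\big(18,\ (49q-1)/18,\ 7\big).$$
Up to exchanging $x$ and $y$, the solution for any position of any triple in the tower is obtained from this one by moves. We claim that all such solutions satisfy
\begin{equation}\label{eq:claim}
x,y\not\equiv\pm1\pmod q\qquad\text{and}\qquad x,y\not\equiv\pm1\pmod w.
\end{equation}
By \eqref{eq:det}, each condition holds for $x$ if and only if it holds for $y$. Both hold initially, and the first is preserved because a move fixes $x$ or $y$.

For the second, take a shortest sequence of moves to a given solution, so that the two kinds of moves alternate. We show inductively that $w\ge7$, that the second condition holds, and that the entry $z$ fixed by the next move satisfies $z\ge2w$. This is true initially. The next move changes $w$, since $z$ and $w$ determine the remaining entry. So $w'>w$ and $w'\ge z/2$. The new entry is then at least $(qw'^2-1)/2w'\ge2w'$, and it is the one fixed by the following move. If $w'$ divided $z\pm1$, then $w'$ would be $z-1$, $z+1$ or $(z+1)/2$. Then $w$ would be $1$ or $(z-1)/2$, and would divide $z-1$, contrary to the inductive hypothesis. This proves \eqref{eq:claim}.

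Now suppose that the tower contains an elementary triple $(Y;k_1,k_2)$, and put $x=|H_1(Y)|$. The knot $k_1$ is not a cable, as that would give $x\equiv\pm1\pmod q$. The knot $k_2$ is not obtained from $k_1$ by cablings, as $q\equiv3\pmod4$ is not a square. Hence $k_1$ has type U, and $k_2$ is dual to a knot $J'$ obtained from an unknot $U_0$ by zero or more cablings. The torus $\partial\nu(U_0)$ is a Heegaard torus of $Y$, and $k_1$ is isotopic to one of its two cores \cite{Bonahon}.

If there are no cablings, the slope for $J'=U_0$ is integral. Both cores are then isotopic to a meridian of $J'$, which gives a position with $w=1$. Otherwise, let the first cabling of $U_0$ have parameters $(c,d)$, and let $t$ be the product of the winding numbers of the later ones. Then $x=|cd|t^2\pm1$. One core is the axis of $U_0$, which has linking number $\pm ct$ with $J'$. The other is the exceptional fiber of the first cable space, namely $U_0$, which has linking number $\pm dt$ with $J'$. In every case some position has $x\equiv\pm1\pmod w$, contradicting \eqref{eq:claim}.
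\end{proof}

Recall from \cite{Qin} that in an $n$-special RBG link, $r$ is an integer and each of $B,G$ is a $0$-framed meridian of $R$. Orient the link so that $lk(R,B)=lk(R,G)=1$, and put $\lambda=lk(B,G)$. Then $n=\lambda(r\lambda-2)$.

\begin{proof}[Proof of Theorem \ref{thm:integral}(b)]
The form $\left(\begin{smallmatrix}55&21\\21&8\end{smallmatrix}\right)$ is odd, indefinite and unimodular. So handle slides turn the unlink with framings $(1,-1)$ into a link $K\cup\gamma$ with this linking matrix. The knot $\gamma$ is a dual knot with denominator $1$ in $S^3_{55}(K)$, and it represents $21[\mu_K]$. Since $21^2\equiv1\pmod{55}$, the linking form shows that its surgery coefficient is $55$ rather than $-55$. We obtain a homeomorphism between $55$-surgeries under which the two meridian classes differ by the factor $\pm21$.

For a $55$-special link, the first homology of the surgery has the relations
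$$r\mu_R+\mu_B+\mu_G=0,\qquad \mu_R+\lambda\mu_B=0.$$
So the meridian classes differ by the factor $\pm(r\lambda-1)$. We would need $r\lambda-2\equiv20$ or $-22\pmod{55}$. This is impossible, because $r\lambda-2$ divides $55$.
\end{proof}

\end{document}
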